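\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
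\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Polyhedrality of Newton--Okounkov bodies]{Polyhedrality of Newton--Okounkov bodies on minimal models for cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a minimal model of a scheme with a cluster structure. Bossinger, Cheung, Magee and N\'ajera Ch\'avez proved that the Newton--Okounkov body of a boundary divisor for a seed valuation is a positive polytope, assuming the full Fock--Goncharov conjecture and a theta basis of the section ring. We show that polyhedrality needs neither assumption and is not special to seed valuations. For every lexicographic monomial valuation on a cluster torus, and every Weil divisor with finitely generated section ring, the Newton--Okounkov body is a rational polytope. This includes cases where the value semigroup is not finitely generated. The same holds for every flag of log canonical centres over any log Calabi--Yau pair.

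Granting the existence of minimal models in the sense of Mori theory, we obtain the same conclusion for all big divisors with a Zariski decomposition, and so for all nef and big divisors. Examples show that the conditions on the valuation and on the divisor cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Gross, Hacking, Keel and Kontsevich \cite{GHKK} use positive polytopes to compactify cluster varieties, extending the construction of a toric variety from a lattice polytope. Bossinger, Cheung, Magee and N\'ajera Ch\'avez \cite{BCMN} recover the polytope from the compactification as a Newton--Okounkov body. A general Newton--Okounkov body is not polyhedral, and in their argument polyhedrality comes from theta functions. In this paper we derive it from the volume form alone. This removes the hypotheses on theta functions, and it enlarges both the class of divisors and the class of valuations. We work over an algebraically closed field $\Bbbk$ of characteristic zero.

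Let $D$ be a Weil divisor on a normal projective variety $Y$ of dimension $n$, and let $R(D)=\bigoplus_{k\geq0}H^0(Y,kD)$. We always assume $R(D)\neq\Bbbk$. For a valuation $\nu\colon\Bbbk(Y)^*\to\Z^n$, the Newton--Okounkov body \cite{LM,KK} is the compact convex set
\[
\Delta_\nu(D)=\overline{\{\nu(f)/k \mid k\geq1,\ 0\neq f\in H^0(Y,kD)\}}\subset\R^n .
\]
The body denoted by $\Delta_\nu(D,\tau)$ in \cite{BCMN} is its translate by $-\nu(\tau)$.

Now let $V$ be a scheme with a cluster structure of type $\cV$, where $\cV$ is $\cA$, $\cX$, a quotient of $\cA$ or a fibre of $\cX$. A \emph{minimal model} of $V$ is a normal projective $Y\supset V$ on which the volume form of $V$ has a simple pole along each boundary divisor. The main theorem of \cite[\S1.3 and \S6.2]{BCMN} states that $\Delta_\nu(D,\tau)$ is a positive polytope, for suitable $\tau$, when
\begin{enumerate}
\item[(a)] the full Fock--Goncharov conjecture holds for $\cV$;
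\item[(b)] $D$ is supported on the boundary and $R(D)$ has a graded theta basis;
\item[(c)] $\nu$ is the $\mathbf g$-vector or $\mathbf c$-vector valuation of a seed.
\end{enumerate}
Cheung, Magee, Mandel and Muller \cite{CMMM} have since proved valuative independence and theta reciprocity, so the basis in (b) exists whenever (a) holds. In this setting the value semigroup consists of the lattice points of a rational polyhedral cone. In particular, the semigroup and the ring $R(D)$ are both finitely generated.

\subsection{The valuations}
A total order on the character lattice of a seed torus, compatible with addition, defines a \emph{monomial valuation}, which sends a Laurent polynomial to its least exponent. We call it \emph{lexicographic} if the order is lexicographic in some basis. The valuations in (c) come from orders that refine the opposite dominance order or the divisibility order, and under (a) and (b) the body does not depend on the refinement. We allow every lexicographic order.

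Such valuations make sense beyond cluster varieties. A \emph{log Calabi--Yau pair} is a projective log canonical pair $(Y,B)$, with $B$ an effective $\Q$-divisor, such that $K_Y+B\sim_\Q0$. A minimal model together with its boundary is an example. A valuation onto the lexicographically ordered group $\Z^n$ is a \emph{log canonical flag valuation} if its centre on every birational model is a log canonical centre. This class contains the lexicographic monomial valuations, and the valuations given by complete flags of boundary strata on log resolutions (Lemma~\ref{lem:examples}).

\subsection{Polyhedral Newton--Okounkov bodies}
Our main result is the following.

\begin{theorem*}[Theorem \ref{thm:fg} and Corollary \ref{cor:cluster}]
Let $(Y,B)$ be a log Calabi--Yau pair and $\nu$ a log canonical flag valuation. If $D$ is a Weil divisor with finitely generated section ring, then $\Delta_\nu(D)$ is a rational polytope.

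In particular, this holds for every minimal model $V\subset Y$ of a scheme with a cluster structure and every lexicographic monomial valuation on a seed torus.
\end{theorem*}

The divisor need not be big, $\Q$-Cartier or supported on the boundary, and nothing is assumed about the exchange matrix. For instance, the theorem applies to every ample divisor on every minimal model. It contains the polyhedrality statement of \cite{BCMN}. Positivity is defined through theta functions, and we do not discuss it without (a) and (b). When these hold, each of our polytopes is obtained from the positive polytope of \cite{BCMN} by taking leading exponents of theta functions (Corollary~\ref{cor:theta}).

One usually proves that a Newton--Okounkov body is a polytope by proving that the value semigroup is finitely generated. Here that is false, already for $\PP^2$ with a nodal cubic as boundary (\S\ref{sec:plane}). This failure for log canonical places of higher rank is known from the work of Liu, Xu and Zhuang \cite[\S6]{LXZ}; see also \cite{Liu}. Anderson, K\"uronya and Lozovanu \cite{AKL} obtain a polytope for a finitely generated big divisor on any variety, but they construct the flag from the divisor. In our theorem the flag is prescribed, and one flag serves all divisors.

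The proof degenerates the section ring along one step of the flag at a time. That a single divisorial log canonical place gives a degeneration is well known from K-stability \cite{BLX,ABB}, and Blum and Liu \cite{BL} use degenerations of this kind to construct valuatively independent bases. Our observation is that one should normalize after each step. Normalizing changes the value semigroup but not its closed cone, and it restores the hypotheses needed for the next step.

\subsection{Beyond finite generation}
For arbitrary big divisors on log Calabi--Yau pairs the theorem is false (\S\ref{sec:round}). It does extend to nef divisors, at the price of the following hypothesis, in which ``minimal model'' has its meaning from Mori theory.
\begin{itemize}
\item[$(\mathrm M_n)$] Every smooth variety of dimension at most $n$, projective over a quasi-projective base and with relatively pseudo-effective canonical class, has a relative minimal model.
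\end{itemize}

\begin{theorem*}[Theorem \ref{thm:zariski}]
Assume $(\mathrm M_n)$. Let $(Y,B)$ be a log Calabi--Yau pair of dimension $n$ and $\nu$ a log canonical flag valuation. If $D$ is nef and big, or more generally is big and has a rational Zariski decomposition on a birational model, then $\Delta_\nu(D)$ is a rational polytope.
\end{theorem*}

Hypothesis $(\mathrm M_n)$ is classical for $n\leq4$. For all $n$ it follows from the main result of the recent preprint \cite{OAI}; see Remark~\ref{rem:MM}. We have not verified that preprint, so we keep the hypothesis in the statement. The first theorem does not depend on it. We do not know whether, conversely, a big divisor whose body is a rational polytope must have a Zariski decomposition.

Both conditions on the valuation are needed. There is an ample divisor on $\PP^2\times\PP^2$ whose body for a suitable flag is not polyhedral \cite[Example 3.4]{KLM}, so log canonicity cannot be dropped. A monomial order that is not lexicographic can give irrational vertices (\S\ref{sec:plane}).

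\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up Calabi--Yau structures on function fields and their valuations. Section~\ref{sec:degen} contains the degeneration argument. The two theorems are proved in \S\ref{sec:fg} and \S\ref{sec:nef}. In Section~\ref{sec:cluster} we return to cluster varieties and give the examples.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a finitely generated field over $\Bbbk$ of transcendence degree $n$. A \emph{model} of $F$ is a normal quasi-projective variety with function field $F$. A \emph{divisor over $F$} is a prime divisor $E$ on some model, and we identify it with its valuation $\ord_E$.

\subsection{Calabi--Yau structures}
To treat divisors that are not big we need the generalized pairs of Birkar and Zhang \cite{BZ}. We use them in the following birational form.

\begin{definition}
A {\bf Calabi--Yau structure} on $F$ consists of a non-zero rational $n$-form $\Omega$ and a nef $\Q$-Cartier $\Q$-divisor $M$ on some projective model, identified with its pullbacks, such that
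\[
A(E):=1+\ord_E\Omega+\ord_EM\geq0
\]
for every divisor $E$ over $F$. We call $E$ an {\bf lc place} if $A(E)=0$. For a model $X$ put $B_X=\sum_{E\subset X}(1-A(E))E$. We call $X$ {\bf effective} if $B_X\geq0$.
\end{definition}

On each model we have $\Div\Omega+B_X+M_X=0$, where $M_X=\sum_{E\subset X}\ord_E(M)E$. If $X$ is effective, then $(X,B_X,M)$ is a log canonical generalized pair with log discrepancy $A$. A log Calabi--Yau pair $(Y,B)$ defines a Calabi--Yau structure with $B_Y=B$: take any $\Omega$ and put $M=-\Div\Omega-B\sim_\Q0$.

A smooth projective model $W$ is \emph{log smooth} if $M$ is defined on $W$ and $B_W$ has simple normal crossing support. Then $A$ is the usual log discrepancy of $(W,B_W)$. The centres of lc places on $W$ are exactly the strata of $B_W^{=1}$, the part of $B_W$ with coefficient one.

We use two operations on Calabi--Yau structures.

\emph{Products.} Let $t=(t_1,\dots,t_j)$ be variables. We give $F(t)$ the structure
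\[
(\Omega\wedge d\log t_1\wedge\dots\wedge d\log t_j,\ M).
\]
If $W$ is log smooth, so is $W\times(\PP^1)^j$. Let $Q$ be a divisor over $F$, and let $(c,\lambda)\in\Z_{\geq0}\times(\Z^j)^*$ be primitive. The \emph{Gauss valuation}
\[
w\Big(\sum_a f_at^a\Big)=\min_a\big(c\ord_Qf_a+\lambda(a)\big)
\]
is a divisor over $F(t)$. It is monomial along normal crossing divisors with log discrepancies $A(Q),0,\dots,0$, so
\begin{equation}\label{eq:gauss}
A(w)=c\,A(Q).
\end{equation}
The prime divisors of $\Spec F[t^{\pm1}]$ have $A=1$.

\emph{Residues.} Let $E$ be an lc place and choose $z\in F$ with $\ord_Ez=1$. Replacing $(\Omega,M)$ by $(z^k\Omega,M-k\Div z)$ does not change $A$. So we may assume $\ord_E\Omega=-1$ and $\ord_EM=0$. On a log smooth model $W$ containing $E$, the pair $(\Res_E\Omega,M|_E)$ is a Calabi--Yau structure on $\Bbbk(E)$, with $B_E=(B_W-E)|_E$. It does not depend on $W$.

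The next statement collects the results from birational geometry on which the degeneration argument rests.

\begin{theorem}\label{thm:input}
Let $X$ be an effective model and $E$ an lc place.
\begin{enumerate}
\item If $E$ is a divisor on $X$, then its normalization is an effective model of $\Bbbk(E)$.
\item If $X=\Spec R$ and $\ord_E\geq0$ on $R$, then $\bigoplus_{b\geq0}\{g\in R\mid\ord_Eg\geq b\}$ is a finitely generated algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is generalized adjunction \cite[Definition 4.7 and Remark 4.8]{BZ}.

For (2), \cite[Lemma 4.5]{BZ} gives a projective birational morphism $X'\to X$ from a $\Q$-factorial effective model that contains $E$. We use the following theorem of Liu and Xie \cite{LX}, due for ordinary pairs to Birkar \cite{Bir} and Hacon--Xu \cite{HX}. Let $(X',\Gamma+G,M)$ be a log canonical generalized $\Q$-pair, projective over $U$, with $\Gamma,G\geq0$, with $G$ $\Q$-Cartier, and with $K_{X'}+\Gamma+G+M_{X'}\sim_{\Q,U}0$. Then $(X',\Gamma,M)$ has either a Mori fibre space over $U$, or a log minimal model whose adjoint divisor is semiample over $U$.

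Take $U=X$, $G=E$ and $\Gamma=B_{X'}-E$. The adjoint divisor is $-E$. The second alternative holds because $X'\to X$ is birational. Hence a Veronese subring of the domain $\bigoplus_bH^0(X',-bE)$ is finitely generated, and so is the whole ring.
\end{proof}

\subsection{Log canonical flag valuations}
A \emph{flag valuation} on $F$ is a surjective valuation $\nu=(\nu_1,\dots,\nu_n)\colon F^*\to\Z^n$, trivial on $\Bbbk$, where $\Z^n$ is ordered lexicographically. By Abhyankar's inequality its residue field is $\Bbbk$, so its centre on a projective model is a closed point. If $n\geq1$, then $\nu_1=\ord_E$ for a divisor $E$ over $F$, and $\nu$ induces a flag valuation $\bar\nu$ on $\Bbbk(E)$. If $\nu(z)=(1,0,\dots,0)$, then
\begin{equation}\label{eq:residual}
\nu(f)=\big(b,\ \bar\nu((f/z^b)|_E)\big),\qquad b=\ord_Ef .
\end{equation}

\begin{definition}
Fix a Calabi--Yau structure on $F$. A flag valuation is {\bf log canonical} if its centre on each projective model is also the centre of some lc place. For $n=0$ there is no condition.
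\end{definition}

\begin{lemma}\label{lem:examples}
The following flag valuations are log canonical.
\begin{enumerate}
\item The valuation of a flag $E_1\supset E_1\cap E_2\supset\dots\supset\{p\}$, where $E_1,\dots,E_n$ are components of $B_W^{=1}$ through a point $p$ of a log smooth model.
\item A lexicographic monomial valuation on $\Bbbk(x_1,\dots,x_n)$, for the structure $(\bigwedge_id\log x_i,\,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) let $x_i$ be a local equation of $E_i$. In (2) choose the monomial coordinates $x_i$ so that the order is the standard lexicographic one. In both cases the monomial valuation $v_N$ with weights $\xi_N=(N^{n-1},\dots,N,1)$ is an lc place. For fixed $f\in F^*$ we have $v_N(f)=\langle\xi_N,\nu(f)\rangle$ once $N$ is large.

Given a projective model, choose an affine chart around the centre of $\nu$, with coordinate functions that vanish at the centre. These functions have $\nu>0$, hence $v_N>0$ for large $N$. So $v_N$ and $\nu$ have the same centre.
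\end{proof}

\begin{lemma}\label{lem:residual}
Let $\nu$ be log canonical and $\nu_1=\ord_E$. Then $E$ is an lc place, and $\bar\nu$ is log canonical for the residue structure.
\end{lemma}

\begin{proof}
Let $E'$ be a projective model of $\Bbbk(E)$. Choose a log smooth $W$ containing $E$ such that $E\cup\Supp B_W$ has simple normal crossings and $E\dashrightarrow E'$ is a morphism. The last condition is achieved by blowing up a subscheme of $E$ and resolving.

The centre $p$ of $\nu$ lies on $E$ and is a stratum of $B_W^{=1}$. So $n$ components of $B_W^{=1}$ pass through $p$, and $E$ must be one of them. The centre of $\bar\nu$ on $E$ is $p$, which is a stratum of $B_E^{=1}$. For $n\geq2$ it is thus the centre of an lc place over $\Bbbk(E)$. That lc place and $\bar\nu$ then have the same centre on $E'$.
\end{proof}

\subsection{Newton--Okounkov cones}
Let $R=\bigoplus_{a\in\Z^j}R_at^a\subset F[t^{\pm1}]$ be a graded subalgebra, so $R_a\subset F$. Its \emph{value semigroup} is
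\[
S(R,\nu)=\{(a,\nu(f))\mid 0\neq f\in R_a\}\subset\Z^j\times\Z^n .
\]
We write $C(R,\nu)$ for the closed convex cone that it generates. For Weil divisors $D_1,\dots,D_j$ on $Y$ we put $D_a=\sum_ia_iD_i$ and
\[
R(D_1,\dots,D_j)=\bigoplus_{a\in\Z_{\geq0}^j}H^0(Y,D_a)\,t^a .
\]

\begin{lemma}\label{lem:cones}
\begin{enumerate}
\item Let $a$ be a rational point in the relative interior of the projection of $C(R,\nu)$ to $\R^j$. The fibre of $C(R,\nu)$ over $a$ is the closure of $\{\nu(f)/k\mid k\geq1,\ 0\neq f\in R_{ka}\}$.
\item If $R\subset R'$ is a finite extension of graded subalgebras with the same fraction field, then $C(R,\nu)=C(R',\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibre meets the relative interior of $C(R,\nu)$. So the rational points of the fibre that lie in this relative interior are dense in the fibre. Each of them is a non-negative rational combination of elements of $S(R,\nu)$, and hence has a multiple in $S(R,\nu)$.

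(2) Choose a non-zero homogeneous $h\in R$ with $hR'\subset R$. If $g\in R'$ is homogeneous and non-zero, then $hg^k\in R$ for all $k$. Divide its value by $k$ and let $k\to\infty$.
\end{proof}

In particular, $\Delta_\nu(D)$ is the fibre of $C(R(D),\nu)$ over $1$.

\section{Degenerations along log canonical places}\label{sec:degen}

Fix a Calabi--Yau structure on $F$.

\begin{definition}
A graded subalgebra $R\subset F[t^{\pm1}]$ is {\bf admissible} if
\begin{enumerate}
\item[(i)] $R$ is finitely generated and normal, with fraction field $F(t)$;
\item[(ii)] $R_0=\Bbbk$, and some linear form is positive on every $a\neq0$ with $R_a\neq0$;
\item[(iii)] $\Spec R$ is an effective model of $F(t)$.
\end{enumerate}
\end{definition}

Let $E$ be an lc place and let $z\in F$ satisfy $\ord_Ez=1$. With a new variable $s$, define
\[
\gr_ER=\bigoplus_{(a,b)\in\Z^j\times\Z}\big\{(f/z^b)|_E\ \big|\ f\in R_a,\ \ord_Ef\geq b\big\}\,t^as^b\ \subset\ \Bbbk(E)[t^{\pm1},s^{\pm1}].
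\]

\begin{proposition}\label{prop:step}
If $R$ is admissible, then $\gr_ER$ is finitely generated, and its normalization is admissible for the residue structure on $\Bbbk(E)$.
\end{proposition}

\begin{proof}
Put $u=z/s$. Let $w$ be the Gauss valuation on $F(t,s)$ that extends $\ord_E$ and vanishes on $s$ and on all $t_i$. Thus $w(u)=1$. Consider the extended Rees algebra
\[
\cR=\{g\in R[u^{\pm1}]\mid w(g)\geq0\}=\bigoplus_{a,b}\{f\in R_a\mid\ord_Ef\geq b\}\,t^au^{-b}.
\]
It is normal, since it is the intersection of $R[u^{\pm1}]$ with a valuation ring.

We first show that $\cR$ is finitely generated. By (i) and (ii) there is an integral linear form $\lambda$ such that the Gauss valuation $w'(ft^a)=\ord_Ef+\lambda(a)$ is non-negative on a set of homogeneous generators of $R$, and hence on $R$. By \eqref{eq:gauss}, $w'$ is an lc place. Theorem~\ref{thm:input}(2), applied to $w'$, shows that the part of $\cR$ in degrees $b\geq-\lambda(a)$ is finitely generated. For $b\leq-\lambda(a)$ the piece of degree $(a,b)$ is all of $R_at^au^{-b}$. So that part, together with $u$, generates $\cR$.

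Next, $u\cR=\{g\in\cR\mid w(g)>0\}$. This is a prime ideal of height one, and $\cR/u\cR=\gr_ER$. In particular $\gr_ER$ is finitely generated. The local ring of $\cR$ at $u\cR$ is a discrete valuation ring dominated by the valuation ring of $w$, so the two rings coincide. It follows that $w$ is a divisor on $\Spec\cR$, and that $\gr_ER$ has fraction field $\Bbbk(E)(t,s)$.

We claim that $\Spec\cR$ is an effective model of $F(t,s)$. Since $\Omega\wedge d\log z=0$, we have
\[
\Omega\wedge d\log t\wedge d\log s=-\,\Omega\wedge d\log t\wedge d\log u ,
\]
where $d\log t=\bigwedge_id\log t_i$. So on the open set $\{u\neq0\}=\Spec R\times\mathbb G_m$ the boundary is $B_{\Spec R}\times\mathbb G_m$, which is effective by (iii). The only other prime divisor is $w$, and $A(w)=0$. This proves the claim.

Let $R'$ be the normalization of $\gr_ER$. It is a graded subalgebra of $\Bbbk(E)[t^{\pm1},s^{\pm1}]$ that satisfies (i). By Theorem~\ref{thm:input}(1), $\Spec R'$ is effective for the residue structure along $w$. In the coordinates $(t,s)$, the divisor $w$ is $E\times(\PP^1)^{j+1}\subset W\times(\PP^1)^{j+1}$. Hence the residue structure along $w$ is the product structure on $\Bbbk(E)(t,s)$. This gives (iii).

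Finally, $R_0=\Bbbk$, so every non-zero degree $(a,b)$ of $\gr_ER$ has $a\neq0$. Thus $\gr_ER$ satisfies (ii). Its finite extension $R'$ has the same cone of degrees and has degree zero part $\Bbbk$, so it satisfies (ii) as well.
\end{proof}

\begin{theorem}\label{thm:admissible}
If $R$ is admissible and $\nu$ is a log canonical flag valuation on $F$, then $C(R,\nu)$ is a rational polyhedral cone.
\end{theorem}

\begin{proof}
We use induction on $n=\trdeg F$, for all $j$ at once. If $n=0$, then $S(R,\nu)$ is the set of degrees of a finitely generated graded domain, so it is finitely generated.

Let $n\geq1$ and $\nu_1=\ord_E$, and choose $z$ with $\nu(z)=(1,0,\dots,0)$. By Lemma~\ref{lem:residual}, $E$ is an lc place and $\bar\nu$ is log canonical. By \eqref{eq:residual} we have $S(R,\nu)=S(\gr_ER,\bar\nu)$. By Proposition~\ref{prop:step}, the normalization $R'$ of $\gr_ER$ is a finite extension and is admissible. Lemma~\ref{lem:cones}(2) gives $C(R,\nu)=C(R',\bar\nu)$, and this cone is rational polyhedral by induction.
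\end{proof}

\section{Newton--Okounkov bodies}\label{sec:bodies}

In this section $(Y,B)$ is a log Calabi--Yau pair of dimension $n$, $F=\Bbbk(Y)$, and $\nu$ is a log canonical flag valuation.

\subsection{Divisors with finitely generated section ring}\label{sec:fg}
The sections of a divisor that is not big generate only a subfield of $F$. The canonical bundle formula gives this subfield a Calabi--Yau structure. Recall that the restriction of $\ord_E$ to a subfield $F_0\supset\Bbbk$ is either trivial or of the form $c\ord_Q$, with $c\geq1$ and $Q$ a divisor over $F_0$. In the second case we call $E$ \emph{vertical}.

\begin{lemma}\label{lem:cbf}
Let $F_0\supset\Bbbk$ be a subfield that is algebraically closed in $F$. Suppose that $F_0$ contains every $x\in F$ all of whose polar divisors on $Y$ are vertical. Then $F_0$ has a Calabi--Yau structure with log discrepancy
\begin{equation}\label{eq:cbf}
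A_0(Q)=\inf\{A(E)/c\ \mid\ \ord_E|_{F_0}=c\ord_Q,\ c\geq1\}.
\end{equation}
For this structure $\nu|_{F_0}$ is a log canonical flag valuation.
\end{lemma}

\begin{proof}
We may assume $F_0\neq\Bbbk$. Realize $F_0\subset F$ by a morphism $f\colon W\to Z$ of projective models with $W$ log smooth. It has connected fibres, the sub-pair $(W,B_W)$ is log canonical, and $K_W+B_W\sim_\Q0$.

Let $\mathbf A^*$ be the b-divisor of those discrepancies of $(W,B_W)$ that exceed $-1$. Its round-up is effective, and has coefficient zero on every divisor of $Y$ because $B\geq0$. So our hypothesis implies that $f_*\mathcal O_W(\lceil\mathbf A^*\rceil)$ has rank one. These conditions say that $f$ is an lc-trivial fibration.

The discriminant of $f$ has coefficient $1-A_0(Q)$ at $Q$, with $A_0$ as in \eqref{eq:cbf}. The canonical bundle formula of Ambro and Fujino--Gongyo \cite{Amb}, \cite[Theorem 3.6]{FG} states that, once $Z$ is sufficiently high, the sum $K_Z+B_Z$ of the canonical divisor and the discriminant is compatible with pullback to higher models, and the moduli part is nef. Here the moduli part is $\Q$-linearly equivalent to $-(K_Z+B_Z)$. Any rational top form $\Omega_Z$ now gives the required structure $(\Omega_Z,-\Div\Omega_Z-B_Z)$.

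The value group of $\nu|_{F_0}$ is a subgroup of the lexicographic group $\Z^n$, so it is a lexicographic group $\Z^r$. Abhyankar's inequality gives $r\leq\trdeg F_0$ and $n-r\leq\trdeg F/F_0$. Hence $r=\trdeg F_0$, and $\nu|_{F_0}$ is a flag valuation.

Given any projective model $Z$ of $F_0$, choose $W\to Z$ as above and an lc place $E$ that has the same centre on $W$ as $\nu$. This centre is a closed point, so $E$ is vertical, say $\ord_E|_{F_0}=c\ord_Q$. Then $A_0(Q)=0$ by \eqref{eq:cbf}, and $Q$ has the same centre on $Z$ as $\nu|_{F_0}$.
\end{proof}

\begin{theorem}\label{thm:fg}
Let $D_1,\dots,D_j$ be Weil divisors on $Y$ such that $R=R(D_1,\dots,D_j)$ is finitely generated. Then $C(R,\nu)$ is a rational polyhedral cone. In particular, $\Delta_\nu(D)$ is a rational polytope whenever $R(D)$ is finitely generated.
\end{theorem}

\begin{proof}
For a prime divisor $P\subset Y$, let $w_P$ be the Gauss valuation $w_P(ft^a)=\ord_Pf+\ord_PD_a$. Then
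\begin{equation}\label{eq:krull}
R=F[t^{\pm1}]\cap\bigcap_P\{w_P\geq0\}\cap\bigcap_i\{\ord_{t_i}\geq0\}.
\end{equation}
So $R$ is integrally closed in $F(t)$. Let $F_0\subset F$ be the field of ratios of homogeneous elements of $R$ of equal degree.

We check the hypotheses of Lemma~\ref{lem:cbf}. If $x\in F$ is algebraic over $F_0$, then $gx$ is integral over $R$ for some homogeneous $0\neq g\in R$. Hence $gx\in R$ and $x\in F_0$. Now suppose that every polar divisor $P$ of $x\in F$ is vertical. For each such $P$ the valuation $w_P$ is non-trivial on $F_0$, so it is positive on some homogeneous $0\neq g_P\in R$. By \eqref{eq:krull}, $x\prod_Pg_P^N\in R$ for large $N$. Again $x\in F_0$. We give $F_0$ the structure provided by the lemma.

Choose ratios $t'=(t'_1,\dots,t'_r)$ of homogeneous elements of $R$ whose degrees form a basis of the group generated by the degrees of $R$. Then $R\subset F_0[t'^{\pm1}]$, and $R$ has fraction field $F_0(t')$. We claim that $R$ is admissible over $F_0$. Conditions (i) and (ii) are clear.

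To prove (iii), note that \eqref{eq:krull} remains true with $F_0[t'^{\pm1}]$ in place of $F[t^{\pm1}]$. Any family of discrete valuation rings of finite character that defines a Krull domain contains the localizations at all primes of height one \cite[Theorem 12.3]{Mat}. So a prime divisor $w$ of $\Spec R$ is of one of the following kinds.
\begin{itemize}
\item It is a prime divisor of $\Spec F_0[t'^{\pm1}]$. Then $A_0(w)=1$.
\item It is a Gauss valuation that is trivial on $F_0$. Then $A_0(w)=0$.
\item It is a Gauss valuation with $w|_{F_0}=c\ord_Q$ and $c\geq1$, and $w_P|_{F_0(t')}=ew$ for some $P\subset Y$ and some integer $e\geq1$. Then $\ord_P|_{F_0}=ec\ord_Q$, so \eqref{eq:gauss} and \eqref{eq:cbf} give
\[
A_0(w)=cA_0(Q)\leq A(P)/e\leq1 .
\]
\end{itemize}
This proves the claim.

By Theorem~\ref{thm:admissible}, the cone of $R\subset F_0[t'^{\pm1}]$ for the valuation $\nu|_{F_0}$ is rational polyhedral. Write $t'_i=h_it^{a_i}$ with $h_i\in F$ and $a_i\in\Z^j$. The injective rational linear map
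\[
(k,m)\longmapsto\Big(\sum_ik_ia_i,\ m+\sum_ik_i\nu(h_i)\Big)
\]
carries this cone onto $C(R,\nu)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fg} applies to any finite collection of semiample divisors. So the global Newton--Okounkov cone of \cite{LM} is locally rational polyhedral over the ample cone. If $Y$ is a Mori dream space, the whole global cone is rational polyhedral, for every log canonical flag.
\end{remark}

\subsection{Nef divisors and Zariski decompositions}\label{sec:nef}
Throughout this subsection we assume $(\mathrm M_n)$. Without finite generation we cannot degenerate the ring. Instead we slice the body as in \cite{LM}, and control the slices by the minimal model program (MMP).

Here a \emph{pair} is a log canonical generalized pair $(X,\Gamma,M)$ with real coefficients, where $X$ is projective, $\Q$-factorial and klt, of dimension at most $n$. We require that $M$ be a non-negative real combination of nef Cartier divisors on a birational model. Its \emph{adjoint divisor} is $L=K_X+\Gamma+M_X$. A \emph{polytope of pairs} is the convex hull of finitely many pairs on the same $X$. It is \emph{rational} if these pairs have rational coefficients. We use three known facts.
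\begin{enumerate}
\item[(F1)] Every pair has an MMP that ends with a minimal model or a Mori fibre space. Lazi\'c and Tsakanikas \cite{LT} deduce this from $(\mathrm M_n)$.
\item[(F2)] An $L$-negative extremal ray is spanned by a curve of $L$-degree at least $-2n$. A Cartier divisor that is trivial on the ray is the pullback of a Cartier divisor under its contraction \cite{HaL,HL}.
\item[(F3)] In a rational polytope of pairs, those with nef adjoint divisor form a rational polytope. Consequently, a nef adjoint divisor is a positive combination of nef Cartier divisors \cite[\S3]{HL}.
\end{enumerate}
Applying (F2) one step at a time gives the following.
\begin{enumerate}
\item[$(*)$] Let $N=\sum_i\mu_iN_i$ with $N_i$ nef and Cartier, and let $\alpha>0$ satisfy $\alpha\mu_i>2n$ for all $i$. Then each step of an $(L+\alpha N)$-MMP, including a final Mori fibration, is trivial for every $N_i$. The transforms of the $N_i$ remain nef and Cartier.
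\end{enumerate}

A \emph{nef model} of $L$ is a birational contraction $\phi\colon X\dashrightarrow X'$ to a projective $\Q$-factorial klt variety, such that $\phi_*L$ is nef and $p^*L-q^*\phi_*L\geq0$ on a common resolution $p\colon W\to X$, $q\colon W\to X'$. This difference is $q$-exceptional. So for rational $L$, divisible multiples of $L$ and $\phi_*L$ have the same sections.

The next lemma adapts the argument for finiteness of models due to Shokurov and to \cite{BCHM}.

\begin{lemma}\label{lem:geography}
Let $\Pi$ be a rational polytope of pairs, with adjoint divisors $L_x$ for $x\in\Pi$. The set of $x$ for which $L_x$ is pseudo-effective is a finite union of rational polytopes, on each of which the $L_x$ have a common nef model.
\end{lemma}

\begin{proof}
We first prove the following claim for every polytope of pairs $\Pi$, rational or not, by induction on $\dim\Pi$. \emph{There are finitely many maps, each a sequence of MMP steps for some pair in $\Pi$, such that every pseudo-effective $L_x$ has one of them as a nef model.}

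For $\dim\Pi=0$ this is (F1). In general, by compactness and because pseudo-effectivity is a closed condition, it suffices to treat a neighbourhood of a point $x_0$ with $L_{x_0}$ pseudo-effective. Run a terminating $L_{x_0}$-MMP. After we shrink $\Pi$ about $x_0$, its steps are MMP steps for every $x\in\Pi$. So we may assume that $N=L_{x_0}$ is nef. By (F3) we can choose $\alpha$ as in $(*)$.

Add $\alpha N$ to the nef part of the pairs in each facet of $\Pi$, and apply the induction hypothesis. We obtain finitely many maps $\phi_i$, and by $(*)$ they consist of $N$-trivial steps. Let $y\in\partial\Pi$ and $\alpha'\geq\alpha$. If $L_y+\alpha N$ is pseudo-effective, then some $\phi_i$ is a nef model of it, and hence of $L_y+\alpha'N$. If it is not, then an MMP for it ends with a Mori fibration, and all the steps are $N$-trivial. In that case $L_y+\alpha'N$ is not pseudo-effective either.

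The divisor $L_y+\alpha'N$ is a positive multiple of $L_x$ for $x=(y+\alpha'x_0)/(1+\alpha')$. These points, together with $x_0$, form a neighbourhood of $x_0$ in $\Pi$. This proves the claim.

Now let $\Pi$ be rational and let $\phi$ be one of the finitely many maps. The condition $p^*L_x\geq q^*\phi_*L_x$ defines a rational polytope, on which the pushed-forward pairs are log canonical. By (F3), nefness of $\phi_*L_x$ defines a rational polytope inside it.
\end{proof}

\begin{proposition}\label{prop:nef}
Let $D_1,\dots,D_j$ be nef Cartier divisors on $Y$ whose sum is big. Then the cone $C=C(R(D_1,\dots,D_j),\nu)$ is rational polyhedral.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\nu_1=\ord_E$ and $\nu(z)=(1,0,\dots,0)$. After a dlt modification that extracts $E$, we may assume that $Y$ is $\Q$-factorial and klt and that $E$ is a component of $B^{=1}$. Adding multiples of $\Div z$ to the $D_i$ changes $C$ by an integral linear automorphism, so we may assume that $E$ occurs in none of them.

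For $y=(a,b)\in\R_{\geq0}^j\times\R_{\geq0}$ put
\[
L(y)=D_a-bE+b\Div z .
\]
This divisor does not contain $E$. By \eqref{eq:residual}, $C$ is the closed cone generated by the points $(y,\bar\nu(f|_E))$, where $y$ is integral, $f\in H^0(Y,L(y))$ and $f|_E\neq0$.

On the simplex $\sum_ia_i+b=1$ we have $L(y)\sim_\R K_Y+(B-bE)+D_a$. This is the adjoint divisor of a pair with nef part $D_a$. By Lemma~\ref{lem:geography}, the convex cone $\Sigma$ of those $y$ for which $L(y)$ is pseudo-effective is a finite union of rational polyhedral cones $\sigma$, each with a common nef model $\phi\colon Y\dashrightarrow Y_\sigma$. Since $\sum_iD_i$ is big, $\Sigma$ is full-dimensional and $L$ is big on its interior. We may therefore keep only the full-dimensional $\sigma$.

Fix such a $\sigma$ and put $P(y)=\phi_*L(y)$. Choose a common resolution $p\colon W\to Y$, $q\colon W\to Y_\sigma$ on which the strict transform $E_W$ of $E$ is smooth. Let $y=(a,b)$ be a rational point in the interior of $\sigma$.

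\emph{Step 1. We can write $q^*P(y)=H+G$, with $H$ ample, $G\geq0$ and $E_W\not\subset\Supp G$.} The divisor $D_a-b'E$ is big for some rational $b'>b$. After increasing $b'$, it is $\Q$-linearly equivalent to the sum of an ample divisor and an effective divisor that does not contain $E$. Since $D_a$ is nef and $b>0$, the same holds for
\[
L(y)\sim_\Q\Big(1-\frac b{b'}\Big)D_a+\frac b{b'}(D_a-b'E).
\]
As $Y$ is $\Q$-factorial, there is an effective $p$-exceptional divisor whose negative is $p$-ample. So $p^*L(y)=H+G_1$, with $H$ ample, $G_1\geq0$ and $E_W\not\subset\Supp G_1$. Every effective divisor that is $\Q$-linearly equivalent to $p^*L(y)$ contains the effective $q$-exceptional divisor $G_2=p^*L(y)-q^*P(y)$. Moving $H$, we see that $G_1\geq G_2$. Take $G=G_1-G_2$.

It follows that $q^*P(y)|_{E_W}$ is big, so $q$ does not contract $E_W$. Let $E'$ be the normalization of $q(E_W)$. The model $Y_\sigma$ is effective, because $\phi$ extracts no divisor. By Theorem~\ref{thm:input}(1), $(E',B_{E'})$ is a log Calabi--Yau pair. Moreover, $E_W$ occurs neither in $q^*P(y)$ nor in $H$.

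\emph{Step 2. The fibre of $C$ over $y$ is $\Delta_{\bar\nu}(P(y)|_{E'})$.} Bodies of $\Q$-divisors are defined by scaling. By Lemma~\ref{lem:cones}(1), the fibre is the closure of the set of points $\bar\nu(f|_E)/k$, where $k$ is sufficiently divisible and $f\in H^0(W,kq^*P(y))$ does not vanish on $E_W$. So it is contained in $\Delta_{\bar\nu}(P(y)|_{E'})$.

For rational $0<\epsilon<1$, the divisor $H_\epsilon=(1-\epsilon)q^*P(y)+\epsilon H$ is ample and satisfies $H_\epsilon\leq q^*P(y)$. By Serre vanishing, the sections of large divisible multiples of $H_\epsilon|_{E_W}$ extend to $W$. Hence the fibre contains
\[
\Delta_{\bar\nu}(H_\epsilon|_{E_W})\ \supset\ (1-\epsilon)\,\Delta_{\bar\nu}(P(y)|_{E'})+\epsilon\,\Delta_{\bar\nu}(H|_{E_W}).
\]
Letting $\epsilon\to0$ gives the reverse inclusion.

\emph{Step 3. Conclusion.} Choose integral generators $y_1,\dots,y_r$ of $\sigma$ such that each $P(y_i)$ is Cartier. The divisors $P(y_i)|_{E'}$ are nef, and their sum is big by Step 1. By Lemma~\ref{lem:residual} and induction, their cone for $\bar\nu$ is rational polyhedral. Let $C_\sigma\subset\sigma\times\R^{n-1}$ be its image under the map that sends the $i$-th basis vector of $\R^r$ to $y_i$. By Lemma~\ref{lem:cones}(1) and Step 2, $C_\sigma$ and $C$ have the same fibre over each rational interior point of $\sigma$. The union of these fibres is dense in $C_\sigma$, and their union over all $\sigma$ is dense in $C$. Thus the convex cone $C$ is the finite union of the rational polyhedral cones $C_\sigma$, so it is rational polyhedral.
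\end{proof}

We say that a big Weil divisor $D$ has a \emph{rational Zariski decomposition on a birational model} if there are a resolution $\pi\colon W\to Y$ and a nef $\Q$-divisor $P$ on $W$ such that $\pi_*P\leq D$ and $H^0(W,kP)=H^0(Y,kD)$ for all sufficiently divisible $k$.

\begin{theorem}\label{thm:zariski}
Assume $(\mathrm M_n)$. If $D$ is big and has a rational Zariski decomposition on a birational model, then $\Delta_\nu(D)$ is a rational polytope.
\end{theorem}

\begin{proof}
We may assume that $W$ is log smooth. Write $B_W=B_+-B_-$, with $B_\pm$ effective and without common components. Then $B_-$ is $\pi$-exceptional and $K_W+B_+\sim_\Q B_-$. For a positive integer $\alpha$ and divisible $k$,
\[
H^0(W,k\alpha P)\subset H^0(W,k(\alpha P+B_-))\subset H^0(Y,k\alpha D)=H^0(W,k\alpha P).
\]
Choose $\alpha$ as in $(*)$ for $N=P$, and run a terminating MMP $W\dashrightarrow W'$ for $K_W+B_++\alpha P$. Denote the transforms on $W'$ by primes. Both $\alpha P'$ and $\alpha P'+B'_-$ are nef and big, and their divisible multiples have the same sections as those of $\alpha D$. Hence $kB'_-$ lies in the fixed part of $|k(\alpha P'+B'_-)|$.

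A nef and big divisor has asymptotic order of vanishing zero along every prime divisor. So $B'_-=0$. Thus $W'$ is an effective model, and $(W',B'_+)$ is a log Calabi--Yau pair with the same lc places as $(Y,B)$. Apply Proposition~\ref{prop:nef} to a multiple of $P'$.
\end{proof}

\begin{remark}\label{rem:MM}
The preprint \cite{OAI} asserts that every projective log canonical $\Q$-pair with pseudo-effective adjoint divisor has a minimal model. This implies $(\mathrm M_n)$ in the usual way. Compactify the morphism, with smooth source, and add a general klt boundary pulled back from a sufficiently ample divisor on the base. An MMP with scaling for this pair terminates by \cite{BCHM,Bir}, and by (F2) all its steps are over the base.
\end{remark}

\section{The case of cluster varieties}\label{sec:cluster}

\subsection{Monomial valuations on minimal models}
Let $V\subset Y$ be a minimal model of a scheme with a cluster structure of any of the four types, and let $B$ be the reduced divisorial part of its boundary. The volume form $\Omega$ satisfies $\Div\Omega=-B$. On a seed torus it is the invariant form, so it has at most a simple pole along every divisor over $\Bbbk(Y)$. Hence $(Y,B)$ is a log Calabi--Yau pair. By Lemma~\ref{lem:examples}(2), every lexicographic monomial valuation $\nu$ on a seed torus is log canonical.

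\begin{corollary}\label{cor:cluster}
For every such $\nu$, the body $\Delta_\nu(D)$ is a rational polytope in each of the following cases.
\begin{enumerate}
\item The ring $R(D)$ is finitely generated, for example because $D$ is semiample.
\item The boundary is the support of an effective ample Cartier divisor, and $D$ is any Weil divisor.
\item Hypothesis $(\mathrm M_n)$ holds and $D$ is nef and big.
\end{enumerate}
\end{corollary}

\begin{proof}
Cases (1) and (3) follow from Theorems~\ref{thm:fg} and~\ref{thm:zariski}. In case (2), let $H$ be the ample divisor. Since $V$ is smooth, all lc places have centre in $\Supp H$. So $(Y,B-\epsilon H)$ is a klt log Fano pair for small rational $\epsilon>0$. A small $\Q$-factorialization of $Y$ is then a Mori dream space \cite[Corollary 1.3.2]{BCHM}, and we are in case (1).
\end{proof}

\begin{corollary}\label{cor:theta}
Assume (a) and (b) from the introduction. Let $P\subset\Trop_\R(\cV^\vee)$ be the positive polytope of \cite{BCMN}, so that the $\vartheta_m$ with $m\in kP(\Z)$ form a basis of $H^0(Y,kD)$. For every lexicographic monomial valuation $\nu$,
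\[
\Delta_\nu(D)=\overline{\{\nu(\vartheta_m)/k\mid k\geq1,\ m\in kP(\Z)\}},
\]
and this set is a rational polytope.
\end{corollary}

\begin{proof}
For a seed valuation, the value semigroup is the set of lattice points in the cone over $P$. So $R(D)$ is finitely generated, and Corollary~\ref{cor:cluster}(1) applies.

Valuative independence \cite{CMMM} states that $v(\sum_mc_m\vartheta_m)=\min_{c_m\neq0}v(\vartheta_m)$ for every finite combination of polynomial theta functions and every monomial valuation $v$ with integer weights. Choose the weights so that they order the finitely many exponents involved in the same way as $\nu$. This gives the same identity for $\nu$, and the formula follows.
\end{proof}

\subsection{The projective plane}\label{sec:plane}
The valuations in this example are those studied in \cite[\S6]{LXZ}. Put
\[
g=x_1x_2x_3-x_1^3-x_2^3,\qquad x_1'=x_2x_3-x_1^2,\qquad x_2'=x_1x_3-x_2^2 .
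\]
Then $x_1x_1'=g+x_2^3$, $x_2x_2'=g+x_1^3$ and $gx_3=x_1'x_2'-x_1^2x_2^2$. So $\Bbbk[x_1,x_2,x_3,g^{-1}]$ is a cluster algebra of rank two with frozen variable $g$. The plane $\PP^2$, with the nodal cubic $\{g=0\}$ as boundary, is a minimal model of a quotient of its $\cA$-variety.

Set $x_3=1$, and choose formal coordinates $u_i=x_i+\cdots$ at the node such that $g=u_1u_2$. Fix a real number $c\geq7$. Order the monomials $u_1^iu_2^j$ by the weight $i+cj$, breaking ties by $j$, and let $\nu$ take the least exponent. The coordinates $x_2/x_1$ and $g/x_1^3$ of the initial seed torus have values $(1,0)$ and $(-2,1)$. So $\nu$ is a monomial valuation on that torus. It is lexicographic exactly when $c$ is rational.

Let $D$ be the line $x_3=0$, so that $3D$ is linearly equivalent to the boundary. We claim that $\Delta_\nu(D)$ is the quadrilateral with vertices
\[
(0,0),\quad(\rho,0),\quad(\tfrac13,\tfrac13),\quad(0,\rho/c),\qquad\text{where }\rho=\frac{3c}{1+c}.
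\]
Let $f$ have degree $k$ and not be divisible by $g$. Let $i$ and $j$ be the orders of $f(u_1,0)$ and $f(0,u_2)$. B\'ezout's theorem gives $i+j\leq3k$. So the weight of $f$ is at most $\min(i,cj)\leq k\rho$. If the weight equals $k\rho$, then both $u_1^{k\rho}$ and $u_2^{k\rho/c}$ occur in $f$. Since $\nu(g)=(1,1)$, the body lies in the convex hull of the four points. For $c\geq7$ we have $(1+c)/3>\rho$, so the hull is a quadrilateral of area $(\rho+\rho/c)/6=\frac12$. The body also has area $\frac12$ by \cite{KK}, and the claim follows.

For irrational $c$ the body has irrational vertices. For rational $c$ it is a rational polygon, as Theorem~\ref{thm:fg} requires. However, the vertex $(0,\rho/c)$ is not of the form $\nu(f)/k$. Such an $f$ would not be divisible by $g$ and would have weight $k\rho$, so it would contain the smaller monomial $u_1^{k\rho}$. Hence the value semigroup is not finitely generated.

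\subsection{A non-polyhedral body}\label{sec:round}
We adapt Cutkosky's projective bundle construction \cite{Cut} to log Calabi--Yau pairs. Blow up ten smooth points of a nodal plane cubic. Let $S$ be the resulting surface and $C\in|-K_S|$ the strict transform of the cubic, so $C^2=-1$. Since $\Pic^0C=\Bbbk^*$ has infinite rank, we can choose the points so that $\Pic S\to\Pic C$ is injective. The space $C^\perp\subset\Pic(S)_\R$ has signature $(1,9)$. Let $\cP\subset C^\perp$ be its closed positive cone.

Every $x\in\cP$ is nef. Indeed, $x\cdot C=0$, and $x$ is non-negative on curves of non-negative square by the Hodge index theorem. By adjunction, any other curve $\Gamma$ has either $\Gamma^2=-2$ and $\Gamma\cdot C=0$, or $\Gamma^2=-1$ and $\Gamma\cdot C=1$. The first case is excluded by injectivity. In the second, $\Gamma+C$ is an effective class of square zero in $C^\perp$, so it lies in $\cP$, and $x\cdot\Gamma=x\cdot(\Gamma+C)\geq0$. Since $\cP$ is self-dual, it follows that a class in $C^\perp$ is pseudo-effective exactly when it lies in $\cP$.

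Take linearly independent line bundles $L_0,L_1,L_2$ in $C^\perp$, with $L_0$ in the interior of $\cP$. Let $Y=\PP(L_0\oplus L_1\oplus L_2)$, and let $B$ be the sum of the three coordinate divisors and the preimage of $C$. Then $(Y,B)$ is a log Calabi--Yau fourfold. The tautological divisor $D$ is big, and
\[
H^0(Y,kD)=\bigoplus_{k_0+k_1+k_2=k}H^0(S,k_0L_0+k_1L_1+k_2L_2).
\]
Let $\nu$ be given by a complete flag of boundary strata on a log resolution, beginning with two of the coordinate divisors. Up to an affine change of coordinates, the projection of $\Delta_\nu(D)$ to the first two coordinates is
\[
\Big\{\kappa\in\R^3_{\geq0}\ \Big|\ \sum_i\kappa_i=1,\ \sum_i\kappa_iL_i\in\cP\Big\}.
\]
If $L_1$ or $L_2$ lies outside $\cP$, the boundary of this set contains an arc of a smooth conic. So $\Delta_\nu(D)$ is not a polytope.

If both lie in $\cP$, then $D$ is nef and big. It is not semiample, because $L_0|_C$ has degree zero and infinite order. So $R(D)$ is not finitely generated. Nevertheless $\Delta_\nu(D)$ is a rational polytope for every log canonical flag valuation, by Theorem~\ref{thm:zariski}, which is unconditional in dimension four.

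\end{document}
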